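\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{prop}{}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cx}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fine}{\hfill$\diamond$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\noindent\textsl{#1}}

\begin{document}

\begin{center}
{\LARGE On the sharp constant in Moser's inequality\\[2mm] for products in Sobolev spaces.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Moser's inequality bounds the $H^n(\R^d,\Cx)$ norm of a product $fg$ by a constant times
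$\|f\|_n\|g\|_\infty+\|f\|_\infty\|g\|_n$. We prove that the best constant does not depend on $d$, and that
it is exactly $2^{n-1}$ for every real $n\geqs n_0$, where $n_0$ is an absolute constant.
For products of $N$ factors it is exactly $N^{n-1}$, with the same $n_0$. In particular,
$\|f^N\|_n\leqs N^n\|f\|_\infty^{N-1}\|f\|_n$, and this is sharp. A threshold is needed, since these formulas
fail for $1<n<3/2$; we do not compute $n_0$. For all $n\geqs1$, the constant for two factors lies between
$2^{n-1}$ and $\sqrt{3/2}\;2^{n-1}$.
\end{abstract}

\noindent\textbf{Keywords:} Sobolev spaces, pointwise multiplication, tame estimates, sharp constants.

\noindent\textbf{AMS Subject classifications:} 46E35, 26D10, 42B15.

\section{Introduction.}

A quantitative treatment of a nonlinear PDE needs the values of the constants in the product estimates on which
it rests. Morosi and Pizzocchero raised the problem of finding the best such constants in $H^n(\R^d,\Cx)$.
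In \cite{MP2} they studied the algebra inequality $\|fg\|_n\leqs K_{nd}\|f\|_n\|g\|_n$. In \cite{MP1} they
studied its tame refinement, where one factor at a time is measured in a lower norm $\|~\|_a$, $a>d/2$.
In both cases they obtained upper and lower bounds, separated by a gap.

The present paper deals with the strongest inequality of this family, where the lower norm is the sup norm:
\begin{equation}\label{moser}
\|fg\|_n\leqs M\big(\|f\|_n\|g\|_\infty+\|f\|_\infty\|g\|_n\big).
\end{equation}
This is Moser's inequality, a basic ingredient of energy estimates and continuation criteria.
We also consider its version for $N$ factors, which governs polynomial nonlinearities of any degree.

Squaring a long wave train of high frequency doubles the frequency, so $M\geqs2^{n-1}$. If $\|~\|_\infty$ is
replaced by the larger norm $(2\pi)^{-d/2}\|\mathcal F\cdot\|_{L^1}$, the value $2^{n-1}$ is admissible for all
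$n\geqs1$, by convexity and Young's inequality. The sup norm, however, does not allow one to take absolute
values of Fourier transforms. Our results are the following.

\medskip\noindent
i) For every $n>0$, the sharp constant is the same in all dimensions.

\noindent
ii) There is an absolute constant $n_0$ such that, for all real $n\geqs n_0$, the sharp constant in
\eqref{moser} is \emph{exactly} $2^{n-1}$. For $N$ factors it is exactly $N^{n-1}$, and $n_0$ does not depend on $N$.
This is the main theorem.

\noindent
iii) For $1<n<3/2$ the sharp constant is strictly larger than $N^{n-1}$. For $0<n\leqs1$ it equals $1$.

\noindent
iv) For all $n\geqs1$, Eq.~\eqref{moser} holds with $M=\sqrt{3/2}\;2^{n-1}$. Thus the lower bound
is always more than $81\%$ of the upper bound, in any dimension.

\medskip
We do not obtain a numerical value for $n_0$, nor the exact constant for $1<n<n_0$. We also do not determine
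the algebra constant $K_{nd}$.

The proof of ii) has three parts. First, we pass to the circle and keep only the frequencies on a half-line.
This allows us to complete each factor to a function with values in the unit sphere of $\Cx^2$, at no cost.
Second, we write the deficit in the inequality, exactly, as a quadratic form in a Wronskian of the two
factors. For $n\to+\infty$ its kernel approaches a positive definite one. Linear estimates bound the error
only in a norm stronger than the one controlled by the limit kernel. The third part is nonlinear and closes this
gap: for functions of modulus one, the modulus of the Wronskian is a Euclidean distance, and so obeys
a triangle inequality.

\head{Connections with previous works.}
Eq.~\eqref{moser} goes back to Moser \cite{Mos} for integer $n$, and to Kato and Ponce \cite{KP} for real $n$;
see also \cite{GO,Tay}. These proofs use Gagliardo--Nirenberg inequalities or bilinear multiplier theorems,
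and give unspecified constants depending on $n$ and $d$. Explicit bounds for products are found in
\cite{MP1,MP2,MP3}, and for the Navier--Stokes nonlinearity in \cite{MPP}; there the factors are measured in
Sobolev norms of $L^2$ type. Beckner \cite{Bec} computed sharp constants for the related operation of restricting a
function of several variables to the diagonal, again from norms of $L^2$ type. To our knowledge, the sharp
constant in \eqref{moser} was not known for any $n>1$.

Several ideas are borrowed. Our wave trains play the role of the ``Fourier'' trial functions of \cite{MP1,MP2}.
The limit kernel expresses the three lines theorem through the Poisson kernels of a strip, as in Hirschman
\cite{Hir}. We raise the order $n$ by averaging over shifts of the frequency, a device used by Aizenman and Lieb
\cite{AL} for the Lieb--Thirring inequalities. In those inequalities, too, the semiclassical constant is sharp
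only above a threshold.

\head{Organization of the paper.}
Section \ref{desc} states the results, and Section \ref{back} collects the standard tools. Section \ref{gen}
proves i), iii) and iv). Section \ref{sharp} proves the main theorem from two lemmas. The nonlinear one is
established in Section \ref{rev}, and the one on the kernel in Appendices \ref{appa} and \ref{appb}.

\head{Basic notations.}
We write $\mathcal F$ for the unitary Fourier transform on $\R^d$, and $\|~\|_\infty$ for the $L^\infty$ norm.
The norm of $H^n(\R^d,\Cx)$ is
$$\|f\|_n:=\big\|(1+|k|^2)^{n/2}\mathcal Ff\big\|_{L^2}.$$
For a smooth $2\pi$-periodic function $f(t)=\sum_{k\in\Z}\hat f(k)e^{ikt}$ we put
$$[f]_n^2:=\sum_{k\in\Z}|k|^{2n}|\hat f(k)|^2 .$$
Moreover $k_+:=\max(k,0)$ and $p\wedge p':=\min(p,p')$. Hermitian products $\langle~,~\rangle$ are linear in the
first argument. The relation $A\asymp B$ means that $A/B$ lies between two positive absolute constants.

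\section{Description of the main results.}\label{desc}

Let $n>0$ be real, and let $d\geqs1$, $N\geqs2$ be integers.

\begin{prop}\textbf{Definition.}
$M_{Nnd}$ is the smallest $M$ such that
\begin{equation}\label{def}
\|f_1\cdots f_N\|_n\leqs M\sum_{j=1}^N\|f_j\|_n\prod_{l\neq j}\|f_l\|_\infty
\end{equation}
for all $f_1,\dots,f_N\in H^n(\R^d,\Cx)\cap L^\infty$. Furthermore, $M_{Nn}$ is the smallest $M$ such that
\eqref{def} holds for all trigonometric polynomials of one variable, with $[~]_n$ in place of $\|~\|_n$.
\end{prop}

\head{Independence of the dimension.} The next statement is proved in Section \ref{gen}.

\begin{prop}\label{pdim}\textbf{Proposition.}
$M_{Nnd}=M_{Nn}$ for all $N,n,d$.
\end{prop}

\head{The sharp value.} This is the main result, proved in Section \ref{sharp}.

\begin{prop}\label{main}\textbf{Theorem.}
There is an absolute constant $n_0$ such that
$$M_{Nnd}=N^{n-1}\qquad\mbox{for all real $n\geqs n_0$, all $N\geqs2$ and all $d\geqs1$.}$$
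In particular, for $n\geqs n_0$ the inequalities
\begin{gather}
\|fg\|_n\leqs2^{n-1}\big(\|f\|_n\|g\|_\infty+\|f\|_\infty\|g\|_n\big),\label{two}\\
\|f^N\|_n\leqs N^n\,\|f\|_\infty^{N-1}\,\|f\|_n\label{power}
\end{gather}
hold on $H^n(\R^d,\Cx)\cap L^\infty$, and their constants cannot be lowered.
\end{prop}

For example, let $\Theta(z)=\sum_{j+l\geqs1}c_{jl}z^j\bar z^l$ and $n\geqs n_0$. Applying the theorem to each
monomial gives
$$\|\Theta(f)\|_n\leqs\|f\|_n\sum_{j+l\geqs1}|c_{jl}|\,(j+l)^n\,\|f\|_\infty^{j+l-1}$$
whenever the last series converges, in any dimension.

\head{Bounds for all orders.} These are proved in Section \ref{gen}.

\begin{prop}\label{pall}\textbf{Proposition.}
i) $M_{Nn}=1$ for $0<n\leqs1$.

\noindent
ii) $M_{Nn}\geqs N^{n-1}$ for all $n$, and the inequality is strict for $1<n<3/2$.

\noindent
iii) For $n\geqs1$ one has $M_{2n}\leqs\Lambda_n\,2^{n-1}$, where
\begin{equation}\label{lam}
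\Lambda_n:=(2nI_n)^{-1/2},\qquad I_n:=\int_0^1\frac{da}{a^{1-2n}+(2-a)^{1-2n}}.
\end{equation}
As $n$ runs over $[1,+\infty)$, $\Lambda_n$ decreases from $\sqrt{3/2}<1.225$ to $2/\sqrt\pi<1.129$.
\end{prop}

\noindent\textbf{Remark.} By item ii), necessarily $n_0\geqs3/2$. We leave open whether $n_0=3/2$ is admissible.
As in \cite{MP2}, functions are complex valued, and all statements of sharpness refer to this setting.

\section{Some background.}\label{back}

\head{The Fej\'er--Riesz theorem.} Every nonnegative trigonometric polynomial has the form $|\tilde f|^2$,
with $\tilde f$ a trigonometric polynomial \cite{RN}.

\head{Laplace inversion.} For $n,c>0$ and all $k\in\R$,
\begin{equation}\label{lapl}
k_+^{2n}=\frac{\Gamma(2n+1)}{2\pi i}\int_{\mathrm{Re}\,z=c}e^{zk}z^{-2n-1}\,dz.
\end{equation}

\head{Carlson's inequality.} If $\kappa\in H^1(\R)$, then $\kappa(v)=\int e^{i\xi v}\tilde\kappa(\xi)\,d\xi$.
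The Schwarz inequality with weight $1+\xi^2$ gives
\begin{equation}\label{carl}
\|\tilde\kappa\|_{L^1}^2\leqs\frac12\int_\R\big(|\kappa|^2+|\kappa'|^2\big)\,dv.
\end{equation}

\head{The Poisson kernels of a strip.} Let $\la,\mu\in[1/3,2/3]$ and $\la+\mu=1$. A classical Fourier
transform is
\begin{equation}\label{poiss}
\begin{gathered}
S_\la(v):=\frac{\sinh\la v}{\sinh v}=\int_\R e^{i\xi v}P_\la(\xi)\,d\xi,\\
P_\la(\xi):=\frac{\sin\pi\la}{2(\cosh\pi\xi+\cos\pi\la)}\geqs\frac1{4\cosh\pi\xi}.
\end{gathered}
\end{equation}
We define
\begin{equation}\label{kinf}
\begin{gathered}
\KK_\infty(\si,\si'):=e^{\mu(\si+\si')}S_\la(\si-\si')+e^{-\la(\si+\si')}S_\mu(\si-\si')-1,\\
w_\infty(\si):=e^{\mu\si}-e^{-\la\si},\qquad
\HH_\infty(\si,\si'):=\frac{\KK_\infty(\si,\si')}{w_\infty(\si)w_\infty(\si')}.
\end{gathered}
\end{equation}
Since $e^{\mu v}S_\la(v)+e^{-\la v}S_\mu(v)=1$, the kernel $\KK_\infty$ vanishes on both axes, and $\HH_\infty$
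is smooth. The same identity and \eqref{poiss} give
$$\HH_\infty(\si,\si')=\int_\R\Big(P_\la(\xi)\,a_\xi(\si)\overline{a_\xi(\si')}
+P_\mu(\xi)\,b_\xi(\si)\overline{b_\xi(\si')}\Big)d\xi,$$
$$a_\xi(\si):=\frac{e^{(\mu+i\xi)\si}-1}{w_\infty(\si)},\qquad
b_\xi(\si):=\frac{e^{(-\la+i\xi)\si}-1}{w_\infty(\si)}.$$
Note that $a_\xi(\si)-b_\xi(\si)=e^{i\xi\si}$.

\head{Sums of Dirac masses.} Consider finitely many points $\si_\nu\in\R$ and coefficients $c_\nu\in\Cx$, and put
$\tilde\psi(\xi):=\sum_\nu c_\nu e^{i\xi\si_\nu}$. We use three facts.

\noindent
a) Let $\HH(\si,\si')$ be any of $S_\la(\si-\si')$, $S_\mu(\si-\si')$, $\HH_\infty(\si,\si')$. The representations above,
together with $|a|^2+|b|^2\geqs|a-b|^2/2$, give
\begin{equation}\label{coerc}
\sum_{\nu,\nu'}\HH(\si_\nu,\si_{\nu'})\,c_\nu\bar c_{\nu'}\geqs\frac18\int_\R\frac{|\tilde\psi(\xi)|^2}{\cosh\pi\xi}\,d\xi.
\end{equation}

\noindent
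b) If $|\partial_\si^\alpha\partial_{\si'}^\beta\EE(\si,\si')|\leqs\ep\,e^{-|\si-\si'|/6}$ for $\alpha,\beta\leqs2$, then
\begin{equation}\label{schur}
\Big|\sum_{\nu,\nu'}\EE(\si_\nu,\si_{\nu'})\,c_\nu\bar c_{\nu'}\Big|\leqs C\ep\int_\R\frac{|\tilde\psi(\xi)|^2}{(1+\xi^2)^2}\,d\xi,
\end{equation}
with $C$ absolute. To see this, write $\sum c_\nu\delta_{\si_\nu}=(1-\partial_\si^2)h$ with $h\in L^2$. Then integrate by parts
and apply Schur's test to $(1-\partial_\si^2)(1-\partial_{\si'}^2)\EE$.

\noindent
c) For $s=2,3$, the duality between $H^s(\R)$ and $H^{-s}(\R)$ gives
\begin{equation}\label{dual}
\int_\R\frac{|\tilde\psi(\xi)|^2}{(1+\xi^2)^s}\,d\xi\asymp
\sup\Big\{\Big|\sum_\nu c_\nu\zeta(\si_\nu)\Big|^2~:~\sum_{\alpha\leqs s}\|\zeta^{(\alpha)}\|_{L^2}^2\leqs1\Big\}.
\end{equation}
Summing over components extends \eqref{coerc} and \eqref{schur} to coefficients in $\Cx^4$.

\head{Convergence of derivatives.} Suppose that a family of functions tends uniformly to zero, and that a given
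derivative is uniformly Lipschitz. Then this derivative also tends uniformly to zero, as one sees by comparing it with
a difference quotient of small fixed step.

\section{Proofs for the dimension independence and the general bounds.}\label{gen}

By approximation, the inequality defining $M_{Nn}$ holds for all smooth periodic functions. By scaling, their period
can be arbitrary.

\head{Proof of Prop.~\ref{pdim}.}
\step{Step 1. $M_{Nn}\leqs M_{Nnd}$.}
Let $\chi\in C_c^\infty(\R^d)$ be nonzero, with $0\leqs\chi\leqs1$, and let $f$ be a trigonometric polynomial.
The Fourier transform of $\chi(x)f(Lx_1)$ is a finite combination of translates of $\mathcal F\chi$, which move apart
as $L\to+\infty$. Hence
$$L^{-n}\|\chi(x)f(Lx_1)\|_n\to\|\chi\|_{L^2}\,[f]_n.$$
Insert the functions $\chi(x)f_j(Lx_1)$ into \eqref{def} and let $L\to+\infty$. This gives the periodic inequality with
constant $M_{Nnd}\|\chi\|_{L^2}/\|\chi^N\|_{L^2}$. The last ratio tends to $1$ as $\chi$ approaches the indicator of a
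ball.

\step{Step 2. $M_{Nnd}\leqs M_{Nn}$.}
Let first $f_j\in C_c^\infty(\R)$, $a\in\R$ and $D:=-i\,d/dt$. Apply the periodic inequality to the periodizations of
$e^{iat}f_j(t)$, and let the period tend to infinity. The Fourier sums are Riemann sums, and we obtain
\begin{equation}\label{line}
\big\||Na+D|^n(f_1\cdots f_N)\big\|_{L^2}\leqs M_{Nn}\sum_j\big\||a+D|^nf_j\big\|_{L^2}\prod_{l\neq j}\|f_l\|_\infty.
\end{equation}
Now let $f_j\in C_c^\infty(\R^d)$, and let $(e_0,e)$ be a point of the unit sphere $S^d\subset\R\times\R^d$ with $e\neq0$.
Apply \eqref{line} on each line parallel to $e$, with $a=e_0/|e|$, and multiply by $|e|^n$. Take the $L^2$ norm over
these lines and then over $S^d$, using Minkowski's inequality. Rotational invariance gives
$$\int_{S^d}|be_0+e\cdot k|^{2n}=c_{nd}\,(b^2+|k|^2)^n\qquad(b\in\R,~k\in\R^d).$$
We thus obtain \eqref{def} with $M=M_{Nn}$, even with the larger weight $(N^2+|k|^2)^{n/2}$ on the left.

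Finally, mollification and cutoff approximate any element of $H^n\cap L^\infty$ in $H^n$ without increasing its sup norm.
The products converge in $L^2$, and $\|~\|_n$ is lower semicontinuous under this convergence. \fine

\head{Proof of Prop.~\ref{pall}, item i).}
For $n=1$, the bound $M_{Nn}\leqs1$ is the Leibniz rule. For $n<1$ it follows from the Leibniz rule for differences,
since $[f]_n^2$ is a constant multiple of $\int_\R\|f(\cdot+h)-f\|^2_{L^2(0,2\pi)}|h|^{-1-2n}dh$.
The choice $f_2=\dots=f_N=1$ gives $M_{Nn}\geqs1$. \fine

\head{Proof of Prop.~\ref{pall}, item ii).}
The choice $f_j=e^{it}$ gives $M_{Nn}\geqs N^{n-1}$. Now let $f:=e^{i(t+\ep\cos t)}$. Up to $O(\ep^4)$, the squared Fourier
coefficients of $f^N$ are $1-N^2\ep^2/2$ at $k=N$ and $N^2\ep^2/4$ at $k=N\pm1$. The other frequencies contribute $O(\ep^4)$
to $[f^N]_n^2$. So, for each $N\geqs1$,
$$N^{-2n}[f^N]_n^2=1+\frac{\ep^2}4\,\Delta(1/N)+O(\ep^4),$$
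where
\begin{align*}
\Delta(h)&:=\frac{(1+h)^{2n}+(1-h)^{2n}-2}{h^2}\\
&=2n(2n-1)\int_0^1(1-\tau)\big[(1+h\tau)^{2n-2}+(1-h\tau)^{2n-2}\big]d\tau.
\end{align*}
If $0<2n-2<1$, strict concavity shows that $\Delta$ is strictly decreasing on $(0,1]$. For $N\geqs2$ and small $\ep\neq0$ we
get $[f^N]_n>N^n[f]_n$, while $\|f\|_\infty=1$. \fine

\head{Proof of Prop.~\ref{pall}, item iii).}
\step{Step 1. The bound.}
Let $\gamma=0$ on $(-\infty,0]$, $\gamma=1$ on $[2,+\infty)$, and
$$\gamma'(a)=\frac1{2I_n}\,\frac1{a^{1-2n}+(2-a)^{1-2n}}\qquad(0<a<2).$$
Then $\gamma(a)+\gamma(2-a)=1$ for all $a$. The function $\kappa(v):=e^{-v}\gamma(e^{v/n})$ belongs to $H^1(\R)$, and
$$\int_\R(\kappa^2+\kappa'^2)\,dv=\int_\R(\kappa+\kappa')^2dv=\frac1n\int_0^2a^{1-2n}\gamma'(a)^2da=\frac1{4nI_n}.$$
So \eqref{carl} gives $\|\tilde\kappa\|_{L^1}\leqs\Lambda_n/2$.

For $k\neq0$, insert $1=\gamma(2k'/k)+\gamma(2k''/k)$ into
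$|k|^n\widehat{fg}(k)=|k|^n\sum_{k'+k''=k}\hat f(k')\hat g(k'')$. The first summand vanishes unless $kk'>0$, and then
$$|k|^n\gamma(2k'/k)=2^n\int_\R\tilde\kappa(\xi)\,|k/2|^{-in\xi}\,|k'|^{n+in\xi}\,d\xi.$$
For $\pm k>0$, its contribution is therefore
$$2^n\int_\R\tilde\kappa(\xi)\,|k/2|^{-in\xi}\,\widehat{gf_\xi^\pm}(k)\,d\xi,\qquad
f^\pm_\xi(t):=\sum_{\pm k'>0}|k'|^{n+in\xi}\hat f(k')e^{ik't}.$$
By Parseval's identity, the $\ell^2$ norm of this sequence is at most $2^n\|\tilde\kappa\|_{L^1}\|g\|_\infty[f]_n$. The second
summand is treated in the same way, with $f$ and $g$ exchanged.

\step{Step 2. The behavior of $\Lambda_n$.} The substitution $a^{2n}=e^{-\tau}$ gives
$$2nI_n=\int_0^{+\infty}\frac{e^{-\tau}\,d\tau}{1+\exp\big(-(2n-1)\,h(\tau/2n)\big)},\qquad h(z):=\log(2e^z-1).$$
The function $h$ is positive and concave on $(0,+\infty)$, with $h(0)=0$ and $h'(0)=2$. Hence $(2n-1)h(\tau/2n)$ increases
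with $n$, to the limit $2\tau$. So $2nI_n$ increases from $2I_1=2/3$ to $\pi/4$. \fine

\section{Proofs for the sharp value of the constant.}\label{sharp}

For a trigonometric polynomial $f$ and $a\in\R$, we put
$$E_{na}(f):=\sum_{k\in\Z}(k-a)_+^{2n}\,|\hat f(k)|^2.$$
The theorem is a consequence of the following one-sided inequality.

\begin{prop}\label{pone}\textbf{Proposition.}
There is an absolute constant $n_1$ with the following property. Let $n\geqs n_1$ and $a,b\in\R$, and let
$\la,\mu\in[1/3,2/3]$ with $\la+\mu=1$. Then
\begin{equation}\label{one}
E_{n,a+b}(fg)\leqs\la^{1-2n}E_{na}(f)+\mu^{1-2n}E_{nb}(g)
\end{equation}
for all trigonometric polynomials with $\|f\|_\infty,\|g\|_\infty\leqs1$.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{main}, assuming Prop.~\ref{pone}.}
Let $f_1,\dots,f_N$ be trigonometric polynomials, normalized by $\|f_j\|_\infty=1$. For $n\geqs n_1$ and real $a_j$,
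\begin{equation}\label{many}
E_{n,a_1+\dots+a_N}(f_1\cdots f_N)\leqs N^{2n-1}\sum_jE_{na_j}(f_j).
\end{equation}
This follows by induction on $N$. Split the factors into two groups of $N':=\lfloor N/2\rfloor$ and $N-N'$ elements, and use
\eqref{one} with $\la=N'/N\in[1/3,1/2]$.

Now let $n\geqs n_0:=n_1+1/2$, and choose $\vartheta_j>0$ with $\sum\vartheta_j=1$. Write \eqref{many} at the order $n-1/2$, with
$a_j=\tau\vartheta_j$, and integrate over $\tau>0$. Since
$\int_0^{+\infty}(k-\tau\vartheta)_+^{2n-1}d\tau=k_+^{2n}/(2n\vartheta)$, we get
$$E_{n0}(f_1\cdots f_N)\leqs N^{2n-2}\sum_jE_{n0}(f_j)/\vartheta_j.$$
Adding the same inequality for the complex conjugates gives
$$[f_1\cdots f_N]_n^2\leqs N^{2n-2}\sum_j[f_j]_n^2/\vartheta_j.$$
The infimum of the last sum over the $\vartheta_j$ is $(\sum_j[f_j]_n)^2$. Thus $M_{Nn}\leqs N^{n-1}$, and Propositions
\ref{pdim} and \ref{pall} ii) give $M_{Nnd}=N^{n-1}$.

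Eq.~\eqref{power} is sharp too. Indeed, Step 1 in the proof of Prop.~\ref{pdim} applies with all $f_j$ equal to $e^{it}$. \fine

The rest of the paper is devoted to Prop.~\ref{pone}. \textsl{From now on $n$ is larger than an absolute constant, $C$ denotes
absolute constants, and $\ep_n$ denotes quantities that depend only on $n$ and tend to zero as $n\to+\infty$.}
In particular, all estimates are uniform in $\la$.

\head{Passing to unit vectors.}
By the Fej\'er--Riesz theorem, $1-|f|^2=|\tilde f|^2$ and $1-|g|^2=|\tilde g|^2$. After multiplication by characters, we
may assume that $\tilde f$ has only frequencies $\leqs a$, and $\tilde g$ only frequencies $\leqs b$. Define the $\Cx^2$ valued
functions
$$F(t):=e^{-iat}(f,\tilde f)(t)=\sum_pF_p\,e^{i\la pt},\qquad G(t):=e^{-ibt}(g,\tilde g)(t)=\sum_qG_q\,e^{i\mu qt}.$$
The sums are finite, with $\la p\in\Z-a$ and $\mu q\in\Z-b$, and we have $|F|=|G|=1$. In place of $(p,q)$ we use the variables
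$$m:=\la p+\mu q,\quad u:=p-q,\qquad\mbox{so that}\qquad p=m+\mu u,\quad q=m-\la u.$$
For fixed $m$, primed quantities refer to a second value $u'$. Let $\Psi_m(u):=F_p\otimes G_q\in\Cx^4$; then
$F\otimes G=\sum_me^{imt}\sum_u\Psi_m(u)$.

The components $\tilde f,\tilde g$ have no frequency where the weights in $E_{na},E_{nb}$ are positive. Also,
$e^{-i(a+b)t}fg$ is a component of $F\otimes G$. Therefore \eqref{one} follows if we show that $\DD\geqs0$, where
$$\DD:=\la\sum_pp_+^{2n}|F_p|^2+\mu\sum_qq_+^{2n}|G_q|^2-\sum_mm_+^{2n}\Big|\sum_u\Psi_m(u)\Big|^2.$$

\head{The deficit as a quadratic form.}
For real $p\neq p'$ we put
\begin{equation}\label{rdef}
R_\la(p,p'):=\sum_{j=0}^{+\infty}\Big[\big(p\wedge p'-jh\big)_+^{2n}-\big(p\wedge p'-(j+\la)h\big)_+^{2n}\Big],\qquad h:=\frac{|p-p'|}\mu,
\end{equation}
and $R_\la(p,p):=\la p_+^{2n}$. The function $R_\mu$ is obtained by exchanging $\la$ and $\mu$. For all real $m,u,u'$, let
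$$\KK_m(u,u'):=R_\la(p,p')+R_\mu(q,q')-m_+^{2n}.$$

\begin{prop}\label{lid}\textbf{Lemma.}
One has $\KK_m(u,0)=\KK_m(0,u)=0$, and
\begin{equation}\label{ident}
\DD=\sum_m\sum_{u,u'}\KK_m(u,u')\,\langle\Psi_m(u),\Psi_m(u')\rangle.
\end{equation}
\end{prop}

\noindent\textbf{Proof.}
Let $u>0$ and $u'=0$. Both series have $h=u$, while $p\wedge p'=m$ and $q\wedge q'=m-\la u$. Their $j$-th terms add up to
$(m-ju)_+^{2n}-(m-(j+1)u)_+^{2n}$, so their sum is $m_+^{2n}$. The case $u<0$ is analogous, the case $u=0$ is immediate,
and $\KK_m$ is symmetric.

The contribution of $R_\la$ to the right hand side of \eqref{ident} is
$$\sum_{p,p'}R_\la(p,p')\langle F_p,F_{p'}\rangle\sum_{\mu(q-q')=\la(p'-p)}\langle G_q,G_{q'}\rangle.$$
The inner sum is a Fourier coefficient of $|G|^2=1$. It equals $1$ for $p=p'$ and vanishes otherwise, so we obtain
$\la\sum p_+^{2n}|F_p|^2$. The contribution of $R_\mu$ is computed in the same way. \fine

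\head{A logarithmic coordinate.}
For fixed $m$, define the functions of $u$
$$\ell:=\max(p,q),\qquad w:=p_+^n-q_+^n,$$
and the open set $U_m:=\{u~:~\ell>0\}$. The function $w$ vanishes exactly at $u=0$ and outside $U_m$.

If $m\leqs0$, the set $U_m$ has two components. We put $\si:=(n/\mu)\log p$ on $\{p>0\}$, and $\si:=-(n/\la)\log q$ on $\{q>0\}$.

If $m>0$, then $U_m=\R$. Let $\si_0:=(n/\mu)\log(p/m)$ for $u\geqs0$, and $\si_0:=-(n/\la)\log(q/m)$ for $u\leqs0$.
We smooth this function near the origin. Fix $\theta\in C_c^\infty((-1/2,1/2))$ equal to $1$ near $0$, and put
$$\si:=\theta(v)\,v+(1-\theta(v))\,\si_0,\qquad v:=nu/m.$$
On $|v|\leqs1$ one has $\si=v+O(1/n)$, together with the derivatives in $v$ of any fixed order. Moreover
$\si-\si_0=O(1/n)$ everywhere, $\si=\si_0$ where $|\si|\geqs1$, and $\si=0$ at $u=0$.

In both cases $\si$ maps each component of $U_m$ diffeomorphically onto $\R$, and
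\begin{equation}\label{coord}
\frac{du}{d\si}\asymp\frac\ell n,\qquad\Big|\frac{d^\alpha u}{d\si^\alpha}\Big|\leqs C\,\frac\ell n,\qquad
\Big|\frac{d^\alpha\si}{du^\alpha}\Big|\leqs C\Big(\frac n\ell\Big)^\alpha\qquad(1\leqs\alpha\leqs4).
\end{equation}

\begin{prop}\label{lker}\textbf{Lemma.}
$\KK_m(u,u')=0$ unless $u,u'$ lie in the same component $J$ of $U_m$. On $J\times J$,
$$\KK_m(u,u')=w\,w'\big[\HH(\si,\si')+\EE(\si,\si')\big],$$
where $\HH$ is one of the three kernels in \eqref{coerc}, and
$$|\partial_\si^\alpha\partial_{\si'}^\beta\EE(\si,\si')|\leqs\ep_n\,e^{-|\si-\si'|/6}\qquad(\alpha,\beta\leqs2).$$
\end{prop}

The proof is given in Appendix \ref{appb}. To use the lemma, we introduce
$$\rho(\xi):=\sum_m\sum_J\Big|\sum_{u\in J}w\,\Psi_m(u)\,e^{i\xi\si}\Big|^2,\qquad
Q_s:=\int_\R\frac{\rho(\xi)}{(1+\xi^2)^s}\,d\xi\qquad(s=2,3).$$
The sums are finite, so $\rho$ is bounded. Lemmas \ref{lid} and \ref{lker}, with \eqref{coerc} and \eqref{schur}, give
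\begin{equation}\label{lower}
\DD\geqs\frac18\int_\R\frac{\rho(\xi)}{\cosh\pi\xi}\,d\xi-C\ep_n\,Q_2.
\end{equation}
The first term decays exponentially in $\xi$, and the second one only polynomially. So we need to know that $\rho$ cannot
concentrate at large $\xi$. This is the content of the next lemma, proved in Section \ref{rev}.

\begin{prop}\label{lrev}\textbf{Lemma.}
There is an absolute constant $C_*$ such that $Q_2\leqs C_*Q_3$.
\end{prop}

\noindent\textbf{Proof of Prop.~\ref{pone}.}
Let $X:=\sqrt{2C_*}$. For $|\xi|>X$ we have $C_*(1+\xi^2)^{-1}\leqs1/2$, so
$$Q_2\leqs C_*Q_3\leqs C_*\int_{|\xi|\leqs X}\rho(\xi)\,d\xi+\frac12Q_2.$$
Hence
$$Q_2\leqs2C_*\cosh(\pi X)\int_\R\frac{\rho(\xi)}{\cosh\pi\xi}\,d\xi.$$
Inserting this into \eqref{lower}, we find that $\DD\geqs0$ as soon as $\ep_n$ is below an absolute constant. \fine

\section{Proofs for the reverse inequality.}\label{rev}

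Here we prove Lemma \ref{lrev}. We first obtain an inequality of the same kind with a Fourier transform in the variable $u$,
and then transfer it to the variable $\si$ by a dyadic decomposition.

\begin{prop}\label{ltri}\textbf{Lemma.}
Let $\chi:\R\to\R$ be any function, and define $\omega\geqs0$ by
$$\omega(h)^2:=\sum_m\Big|\sum_u\big(\chi(p)-\chi(q)\big)\Psi_m(u)\,e^{iuh}\Big|^2.$$
Then, for all $c>0$,
\begin{equation}\label{revflat}
\int_\R\frac{\omega(c\,\xi)^2}{(1+\xi^2)^2}\,d\xi\leqs C\int_\R\frac{\omega(c\,\xi)^2}{(1+\xi^2)^3}\,d\xi.
\end{equation}
\end{prop}

\noindent\textbf{Proof.}
\step{Step 1. $\omega$ is a distance.}
Put $F^\chi:=\sum\chi(p)F_pe^{i\la pt}$ and $G^\chi:=\sum\chi(q)G_qe^{i\mu qt}$, and consider the Wronskian
$$W(t,t'):=F^\chi(t)\otimes G(t')-F(t)\otimes G^\chi(t').$$
By Parseval's identity, $\omega(h)^2$ is the mean of $|W(t+h/\la,\,t-h/\mu)|^2$ over $t\in[0,2\pi]$.

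At each point write $F^\chi=\eta_FF+F^\perp$ and $G^\chi=\eta_GG+G^\perp$, with $\eta_F,\eta_G\in\Cx$, $F^\perp$ orthogonal to $F$,
and $G^\perp$ orthogonal to $G$. Then
$$W(t,t')=\big(\eta_F(t)-\eta_G(t')\big)F(t)\otimes G(t')+F^\perp(t)\otimes G(t')-F(t)\otimes G^\perp(t'),$$
and the three terms are mutually orthogonal. Since $|F|=|G|=1$, it follows that
$$|W(t,t')|=|A(t)-B(t')|,\qquad A:=(\eta_F,|F^\perp|,0),\quad B:=(\eta_G,0,|G^\perp|).$$
The functions $A,B$ are $2\pi$-periodic. Let $A_h,B_h$ be their translates by $h/(\la\mu)$. In the normalized $L^2$ norm over a
period we have
$$\omega(h-h')=\|A_h-B_{h'}\|\qquad(h,h'\in\R).$$
The triangle inequality along the chain $A_{h_1-h_2+h_3},\,B_{h_3-h_2},\,A_{h_3},\,B_0$ now gives
\begin{equation}\label{three}
\omega(h_1-h_2+h_3)\leqs\omega(h_1)+\omega(h_2)+\omega(h_3).
\end{equation}

\step{Step 2. $\omega$ grows at most linearly.}
Eq.~\eqref{three} also holds for $\omega(c\,\cdot)$, so we may take $c=1$. Let $\Omega^2:=\int_{-1}^1\omega^2$. For $|h|\leqs1$, use
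\eqref{three} with $h_1=h_3=h/3+\tau$ and $h_2=-h/3+2\tau$. Averaging over $|\tau|\leqs1/3$ gives $\omega(h)\leqs C\Omega$.

Next, $\omega(h\pm1)\leqs\omega(h)+\omega(0)+\omega(\pm1)$. By iteration, $\omega(h)\leqs C(1+|h|)\Omega$ for all $h$. So the left hand
side of \eqref{revflat} is at most $C\Omega^2$, while the integral on the right is at least $\Omega^2/8$. \fine

Fix $\varphi\in C^\infty(\R)$ with $0\leqs\varphi\leqs1$, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. For $j\in\Z$ and $u\in U_m$, put
$$\chi_j(k):=k_+^n\,\varphi(2^{-j}k),\qquad B_j(u):=\frac{\chi_j(p)-\chi_j(q)}{w},\qquad r_j(u):=\frac{2^j}\ell.$$
We extend $B_j$ by continuity at $u=0$ if $m>0$, and by zero outside $U_m$.

\begin{prop}\label{lb}\textbf{Lemma.}
On $U_m$ one has $B_j=0$ where $r_j>2$, and
$$|\partial_\si^\alpha B_j|\leqs Cr_j^6\quad(\alpha\leqs3),\qquad\sum_{j\in\Z}B_j^2\geqs1.$$
\end{prop}

\noindent\textbf{Proof.}
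If $r_j>2$, then $p,q<2^{j-1}$ and $B_j=0$. By symmetry we assume $u\geqs0$, so that $\ell=p$.

For $m\leqs0$ we have $B_j=\varphi(2^{-j}p)$. This vanishes unless $r_j\geqs1/4$, and the bound follows from \eqref{coord}.

Let $m>0$ and $|\si|\leqs2$. Here $p,q=m(1+O(1/n))$, so $B_j=0$ unless $r_j\geqs1/5$. As a function of $\si$,
$m^{-n}(\chi_j(p)-\chi_j(q))$ is bounded in $C^4$ and vanishes at $0$. By \eqref{wb}, $m^n\si/w$ is bounded in $C^3$. So $B_j$ is
bounded in $C^3$.

Let $m>0$ and $\si\geqs1$. Then
$$B_j=\frac{p^n}w\Big[\varphi(2^{-j}p)-\Big(\frac{q_+}p\Big)^n\varphi(2^{-j}q)\Big].$$
The factor $p^n/w$ is bounded in $C^3$, by \eqref{wb}. The first term in the bracket is estimated as for $m\leqs0$. On the support of
the second term, $0<q/p\leqs\min(1,4r_j)$. Each derivative in $\si$ costs at most a factor $Cp/q$, by \eqref{coord}. The derivatives of
this term up to order $3$ are thus bounded by $C(q/p)^{n-3}\leqs C(q/p)^6\leqs Cr_j^6$.

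Finally, choose $j$ with $2^{-j}p\in[1,2]$. For $u>0$ we get $B_j=1+q_+^n(1-\varphi(2^{-j}q))/w\geqs1$, and the case $u=0$ follows by
continuity. \fine

For fixed $m$ and $s=2,3$, we put
\begin{align*}
Y_s&:=\sum_J\int_\R\Big|\sum_{u\in J}w\,\Psi_m(u)\,e^{i\xi\si}\Big|^2\frac{d\xi}{(1+\xi^2)^s},\\
Z_{sj}&:=\int_\R\Big|\sum_uB_j\,w\,\Psi_m(u)\,e^{i\xi n2^{-j}u}\Big|^2\frac{d\xi}{(1+\xi^2)^s}.
\end{align*}
Only finitely many $Z_{sj}$ are nonzero, because $B_jw=\chi_j(p)-\chi_j(q)$.

\begin{prop}\label{lloc}\textbf{Lemma.}
One has $Y_2\leqs C\sum_jZ_{2j}$ and $\sum_jZ_{3j}\leqs CY_3$.
\end{prop}

\noindent\textbf{Proof.}
Working component by component, we may suppose that $\Psi_m$ is scalar. Let
$\psi(\zeta):=\sum_uw\,\Psi_m(u)\zeta(u)$ and $D_j:=2^jn^{-1}\partial_u$, and introduce the norms
$$\|\zeta\|_{(s)}^2:=\sum_{\alpha\leqs s}\int_{U_m}|\partial_\si^\alpha\zeta|^2\,d\si,\qquad
\|\zeta\|_{(s,j)}^2:=\sum_{\alpha\leqs s}\int_\R|D_j^\alpha\zeta|^2\,n2^{-j}du.$$
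By \eqref{dual},
\begin{equation}\label{dual2}
Y_s\asymp\sup_{\|\zeta\|_{(s)}\leqs1}|\psi(\zeta)|^2,\qquad Z_{sj}\asymp\sup_{\|\zeta\|_{(s,j)}\leqs1}|\psi(B_j\zeta)|^2.
\end{equation}
Where $r_j\leqs2$, Eq.~\eqref{coord} gives $d\si\asymp r_j\,n2^{-j}du$ and, for $\alpha\leqs3$,
\begin{equation}\label{comp}
|D_j^\alpha\zeta|\leqs C\sum_{\beta\leqs\alpha}|\partial_\si^\beta\zeta|,\qquad
|\partial_\si^\alpha\zeta|\leqs Cr_j^{-3}\sum_{\beta\leqs\alpha}|D_j^\beta\zeta|.
\end{equation}
Below, the sums over $j$ at a given point run over $r_j\leqs2$. For these indices $\sum_jr_j\leqs4$.

\step{Step 1. The first inequality.}
Given $\zeta$, put $\zeta_j:=\zeta B_j/\sum_lB_l^2$, extended by zero outside $U_m$. Then $\zeta=\sum_jB_j\zeta_j$ on $U_m$.
Lemma \ref{lb} and \eqref{comp} give
$$\sum_j\|\zeta_j\|_{(2,j)}^2\leqs C\int_{U_m}\Big(\sum_jr_j^{11}\Big)\sum_{\beta\leqs2}|\partial_\si^\beta\zeta|^2\,d\si\leqs C\|\zeta\|_{(2)}^2.$$
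By \eqref{dual2} and the Schwarz inequality, $|\psi(\zeta)|^2\leqs C\|\zeta\|_{(2)}^2\sum_jZ_{2j}$.

\step{Step 2. The second inequality.}
Given finitely many functions $\zeta_j$ on $\R$, put $T_j:=\sum_{\beta\leqs3}|D_j^\beta\zeta_j|$. For $\alpha\leqs3$, Lemma \ref{lb} and
\eqref{comp} give
$$\Big|\partial_\si^\alpha\sum_jB_j\zeta_j\Big|^2\leqs C\Big(\sum_jr_j^3T_j\Big)^2\leqs C\sum_jr_j^3T_j^2.$$
Integration yields $\|\sum_jB_j\zeta_j\|_{(3)}^2\leqs C\sum_j\|\zeta_j\|^2_{(3,j)}$. By \eqref{dual2} we can choose $\zeta_j$ with
$\psi(B_j\zeta_j)=Z_{3j}$ and $\|\zeta_j\|_{(3,j)}^2\leqs CZ_{3j}$. Then
$\sum_jZ_{3j}\leqs CY_3^{1/2}(\sum_jZ_{3j})^{1/2}$, as required. \fine

\noindent\textbf{Proof of Lemma \ref{lrev}.}
Let $\omega_j$ be the function of Lemma \ref{ltri} for $\chi=\chi_j$. Summation over $m$ gives
$$\sum_mY_s=Q_s,\qquad\sum_mZ_{sj}=\int_\R\frac{\omega_j(n2^{-j}\xi)^2}{(1+\xi^2)^s}\,d\xi.$$
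Applying Lemma \ref{lloc}, then Lemma \ref{ltri} for each $j$, then Lemma \ref{lloc} again, we obtain
$$Q_2\leqs C\sum_j\sum_mZ_{2j}\leqs C\sum_j\sum_mZ_{3j}\leqs CQ_3.$$
\fine

\appendix
\section{Appendix. The function $R_\la$.}\label{appa}

By \eqref{rdef}, $R_\la(p,p')$ vanishes unless $p,p'>0$. In that case, homogeneity gives
\begin{equation}\label{rphi}
R_\la(p,p')=(pp')^n\,\phi_\la\Big(\frac n\mu\log\frac p{p'}\Big).
\end{equation}
Here $\phi_\la$ is even, $\phi_\la(0)=\la$, and for $v>0$
\begin{equation}\label{series}
\phi_\la(v)=e^{-\mu v}\sum_{j=0}^{+\infty}\big[T_j(v)-T_{j+\la}(v)\big],\qquad
T_c:=(1-c\,\delta)_+^{2n},\quad\delta(v):=\frac{e^{\mu v/n}-1}\mu.
\end{equation}

\begin{prop}\label{lphi}\textbf{Lemma.}
The function $\phi_\la$ is of class $C^8$, and
$$|\phi_\la^{(\alpha)}(v)|\leqs Ce^{-\mu|v|}\quad(\alpha\leqs8),\qquad
|(\phi_\la-S_\la)^{(\alpha)}(v)|\leqs\ep_ne^{-|v|/6}\quad(\alpha\leqs4).$$
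\end{prop}

\noindent\textbf{Proof.}
\step{Step 1. The first bound for $v\geqs1$.}
We have $T_0=1$, and all other indices satisfy $c\geqs1/3$. On the support of $T_c$ we then have $\delta\leqs3$, so the derivatives of
$\delta$ of positive order are at most $3/n$. Since $\delta\geqs v/n$,
$$|T_c^{(\alpha)}(v)|\leqs Cc^\alpha(1-c\,\delta)_+^{2n-\alpha}\leqs Cc^\alpha e^{-cv}\qquad(\alpha\leqs8).$$
Summation over $c$ gives the bound.

\step{Step 2. The first bound for $|v|\leqs2$.}
Let $p\neq p'$ and $\bar p:=(p+p')/2$, so that $p\wedge p'=\bar p-\mu h/2$. Insert \eqref{lapl} into \eqref{rdef} and sum the geometric
series. The result is
$$R_\la(p,p')=\frac{\Gamma(2n+1)}{2\pi i}\int_{\mathrm{Re}\,z=c}e^{z\bar p}\,S_\la(zh/2)\,z^{-2n-1}dz.$$
Choose $c=2n/\bar p$ and put $z=c(1+i\tau)$. This gives
\begin{equation}\label{contour}
\phi_\la(v)=\cosh^{2n}\Big(\frac{\mu v}{2n}\Big)\int_\R S_\la\big((1+i\tau)y\big)\,d\nu_n(\tau),\qquad
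y:=\frac{2n}\mu\tanh\frac{\mu v}{2n},
\end{equation}
$$d\nu_n(\tau):=\frac{\Gamma(2n+1)\,e^{2n}}{2\pi\,(2n)^{2n}}\,\frac{e^{2in\tau}\,d\tau}{(1+i\tau)^{2n+1}}.$$
By \eqref{lapl}, $\nu_n$ has total mass $1$, so \eqref{contour} also holds at $v=0$. By Stirling's formula,
$|d\nu_n|\leqs C\sqrt n\,(1+\tau^2)^{-n}d\tau$, whence $\int|1+i\tau|^{17}|d\nu_n|\leqs C$.

Let $z=(1+i\tau)y$ with $y$ real and $|y|\leqs2$. If $|z|\leqs2$, the derivatives of $S_\la$ at $z$ are bounded. Otherwise
$|\sinh z|\geqs|y|\geqs2/|1+i\tau|$. In both cases
$$\big|\partial_y^\alpha S_\la\big((1+i\tau)y\big)\big|\leqs C|1+i\tau|^{2\alpha+1}\qquad(\alpha\leqs8).$$
We can therefore differentiate \eqref{contour} eight times under the integral. For $|v|\leqs2$ we have $|y|\leqs2$, and both $y$ and the
prefactor are bounded in $C^8$ uniformly in $n$. This gives the bound.

\step{Step 3. Convergence.}
For $v>0$ we have $T_c(v)\to e^{-2cv}$ and $0\leqs T_c(v)\leqs e^{-2cv}$. So \eqref{series} tends to
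$$e^{-\mu v}\,\frac{1-e^{-2\la v}}{1-e^{-2v}}=S_\la(v),$$
uniformly in $\la$ and on compact subsets of $(0,+\infty)$. The first bound holds for $S_\la$ as well. It gives uniform convergence on
$\R$ and, by the last paragraph of Section \ref{back}, uniform convergence of the derivatives of order $\alpha\leqs4$. The second bound is
the geometric mean of this estimate and the first bound. \fine

From \eqref{rphi} and the lemma we infer, for $p,p'>0$ and $\alpha+\beta\leqs8$,
\begin{equation}\label{rb}
|\partial_p^\alpha\partial_{p'}^\beta R_\la(p,p')|\leqs C\Big(\frac np\Big)^\alpha\Big(\frac n{p'}\Big)^\beta(p\wedge p')^{2n}.
\end{equation}
The right hand side tends to zero with $p\wedge p'$. Hence $R_\la\in C^8(\R^2)$.

\section{Appendix. Proof of Lemma \ref{lker} on the kernel.}\label{appb}

Let first $m\leqs0$. By \eqref{rphi}, $\KK_m$ equals $ww'\phi_\la(\si-\si')$ if $p,p'>0$, equals $ww'\phi_\mu(\si-\si')$ if $q,q'>0$, and
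vanishes otherwise. The statement follows from Lemma \ref{lphi}.

For $m>0$, homogeneity reduces the statement to $m=1$. We regard $\KK:=\KK_1$ and $w$ as functions of $\si,\si'$, and take
$\HH:=\HH_\infty$. Put $L(\si):=\max(e^{\mu\si},e^{-\la\si})$, so that $L\asymp\ell^n$ and $L\geqs e^{|\si|/3}$.

\step{Step 1. For $\alpha,\beta\leqs4$ one has}
\begin{equation}\label{kb}
|\partial_\si^\alpha\partial_{\si'}^\beta\KK|\leqs C\,L(\si)L(\si')\,e^{-|\si-\si'|/3}.
\end{equation}
The right hand side is bounded below by a positive constant, which takes care of the term $-1$ in $\KK$. By symmetry, it remains to
consider $R_\la(p,p')$ for $p,p'>0$. Eqs.~\eqref{coord} and \eqref{rb} give
$$|\partial_\si^\alpha\partial_{\si'}^\beta R_\la(p,p')|\leqs C\,(\ell/p)^\alpha(\ell'/p')^\beta(p\wedge p')^{2n}.$$
If $u,u'\geqs0$, then $\ell=p$, $\ell'=p'$ and $(p\wedge p')^{2n}\asymp L(\si)L(\si')e^{-\mu|\si-\si'|}$. Otherwise $p\wedge p'<1$. Since
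$\ell\leqs3$ when $u<0$ and $p>0$, both $\ell/p$ and $\ell'/p'$ are then at most $3/(p\wedge p')$. The derivative is therefore bounded by
$C(p\wedge p')^{2n-8}\leqs C$. This proves \eqref{kb}.

\step{Step 2. For $\alpha\leqs3$ one has}
\begin{equation}\label{wb}
|\partial_\si^\alpha(\si/w)|\leqs C\quad\mbox{if $|\si|\leqs2$},\qquad
|\partial_\si^\alpha(1/w)|\leqs C/L(\si)\quad\mbox{if $|\si|\geqs1$}.
\end{equation}
On $[-2,2]$ we have $w\to w_\infty$ in $C^4$. Both functions vanish at $0$, and $w_\infty/\si$ is bounded below by a positive constant.
This gives the first bound. For $\si\geqs1$ we have $w=e^{\mu\si}-q_+^n$. Here $0\leqs q_+^n\leqs1$, and $q_+^n$ is bounded in $C^3$ by
\eqref{coord}, because $\ell\leqs3$ on its support. This gives the second bound for $\si\geqs1$, and the case $\si\leqs-1$ is symmetric.

\step{Step 3. Division by $ww'$.}
By Lemma \ref{lid}, $\KK$ vanishes on both axes. For $|\si|\leqs2$ we can write
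$\KK(\si,\si')/\si=\int_0^1(\partial_\si\KK)(\tau\si,\si')\,d\tau$, and likewise in the variable $\si'$. So \eqref{kb} and \eqref{wb} imply
\begin{equation}\label{hb}
\Big|\partial_\si^\alpha\partial_{\si'}^\beta\frac{\KK}{ww'}\Big|\leqs Ce^{-|\si-\si'|/3}\qquad(\alpha,\beta\leqs3).
\end{equation}
The explicit functions $\KK_\infty,w_\infty$ of \eqref{kinf} also satisfy \eqref{kb} and \eqref{wb}. Hence the bound \eqref{hb} holds
for $\HH_\infty$, and so for $\EE:=\KK/(ww')-\HH_\infty$.

\step{Step 4. $\EE$ tends uniformly to zero.}
Fix $T\geqs1$. If $|\si-\si'|\geqs T$, then $|\EE|\leqs Ce^{-T/3}$ by Step 3. If $\si,\si'\geqs T$, then
$$\KK=e^{\mu(\si+\si')}\phi_\la(\si-\si')+O(1),\qquad ww'=e^{\mu(\si+\si')}\big(1+O(e^{-T/3})\big).$$
The same relations hold for $\KK_\infty,w_\infty$, with $S_\la$ in place of $\phi_\la$. By Lemma \ref{lphi}, $|\EE|\leqs\ep_n+Ce^{-T/3}$ in
this region. The region $\si,\si'\leqs-T$ is symmetric.

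The remaining points lie in the square $|\si|,|\si'|\leqs2T$. There $(n/\mu)\log p\to\si$ and $-(n/\la)\log q\to\si$. By \eqref{rphi} and
Lemma \ref{lphi}, $\KK\to\KK_\infty$ and $w\to w_\infty$, uniformly on the square and in $\la$. Thus $\EE\to0$ uniformly away from the
axes. Since $\EE$ is uniformly Lipschitz by Step 3, the convergence is uniform on the whole square. As $T$ is arbitrary,
$\sup|\EE|\leqs\ep_n$.

\step{Step 5. Conclusion.}
By Step 3, the derivatives $\partial_\si^\alpha\partial_{\si'}^\beta\EE$ with $\alpha,\beta\leqs2$ are uniformly Lipschitz. By Step 4 and the last
paragraph of Section \ref{back}, they tend uniformly to zero. The geometric mean of this estimate and the bound of Step 3 is the
inequality stated in the lemma. \fine

\end{document}
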